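# A short proof of the logarithmic primitive comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the primitive comparison theorem of Diao, Lan, Liu and Zhu for proper log smooth adic spaces. Scholze's theorem for proper smooth spaces is a special case and is not used. The main computation takes place on the tilt, over a field, where it reduces to a geometric series. Frobenius then makes the resulting bounded error arbitrarily small. We use no pro-étale site, no resolution of singularities and no structure theory of almost modules.

## 1. Introduction

Let $k$ be a complete algebraically closed nonarchimedean extension of $\mathbb Q_p$, and let $k^+\subset k^\circ$ be an open valuation subring. "Almost" refers to the ideal of topologically nilpotent elements of $k$.

**Theorem.** *Let $X$ be a proper log smooth fs log adic space over $\operatorname{Spa}(k,k^+)$. Let $\mathbb L$ be an $\mathbb F_p$-local system on $X_{\text{két}}$, and put $\mathcal F=\mathbb L\otimes_{\mathbb F_p}\mathcal O^+/p$. For every $i\ge0$:*

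1. *$H^i(X_{\text{két}},\mathcal F)$ is an almost finitely generated $k^+$-module.*
2. *$H^i(X_{\text{két}},\mathbb L)$ is finite, and the canonical map*
$$H^i(X_{\text{két}},\mathbb L)\otimes_{\mathbb F_p}k^+/p\longrightarrow H^i(X_{\text{két}},\mathcal F)$$
*is an almost isomorphism.*
3. *If $i>2\dim X$, then $H^i(X_{\text{két}},\mathbb L)=0$ and $H^i(X_{\text{két}},\mathcal F)$ is almost zero.*

Here $\dim X$ is the dimension of the rigid space $X_0=X\times_{\operatorname{Spa}(k,k^+)}\operatorname{Spa}(k,k^\circ)$.

This is [DLLZ, Theorem 6.2.1], where residue characteristic $p$ is implicit. The bound in (3) is stated there for normal crossings divisors, with vanishing for $i\gg0$ in general.

**Previous proofs.** Following Faltings [Fa], Scholze proved the theorem for trivial log structures [Sc13, Theorem 5.1]. Li and Pan treated strict simple normal crossings divisors [LP, Theorem 5.1]. The general proof in [DLLZ] follows Scholze's, as does its extension by Diao and Yao [DY, Theorem 8.3].

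One can also reduce logarithmic statements to classical ones by resolution or constructibility arguments. See [LP, §5], and Shao [Sh], who also proves a relative logarithmic version. Such reductions still require the classical theorem. Other approaches to that theorem use almost coherent sheaves [Za] or a six-functor formalism [Ma]. Heuer [He] treats characteristic $p$.

**What is new.** Our contribution is the proof. Its main point is Proposition 5: up to arbitrarily small torsion, local cohomology classes are represented by cocycles with entries in a single finitely generated algebra. On a relatively compact subdomain that algebra becomes a finite module. The steps compare as follows.

| Task | [Sc13] and [DLLZ] | This paper |
|---|---|---|
| Passing to a perfectoid tower | The pro-Kummer étale site, its perfectoid basis and its completed sheaves [DLLZ, §5] | One limit of étale sites (§3) |
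| Local finiteness | Approximation by integral tensor products, almost projective modules, almost flat descent [DLLZ, §6.1] | A geometric series (§4) |
| Globalization | Nested covers with controlled intersections, chains of spectral sequences [Sc13, Lemmas 5.3, 5.4] | A pointwise condition and Mayer–Vietoris (§5) |
| Comparison | Classification of almost finitely generated modules [Sc13, §2] | Successive approximation and Lang's theorem (§6) |

**Credit for ideas.** Toric towers and the Artin–Schreier sequence are used as by Faltings and Scholze. Inverting $\gamma-1$ away from a finite level goes back to Tate [Ta]. Kedlaya and Liu developed this for imperfect period rings and combined it with compactness [KL1, KL2]. Shrinking bounded torsion by Frobenius comes from [Sc12], and §6 is close in spirit to [He] and [Za]. Lemma 3 is classical for log schemes [Il]. The Mayer–Vietoris induction is Wilder's [Br, §II.17].

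## 2. Conventions and quoted results

Let $(K,K^+)$ be the tilt of $(k,k^+)$, and choose $t\in K^+$ with $t^\sharp=p$. The letter $\varepsilon$ denotes a positive element of $\mathbb Z[1/p]$, and $p^\varepsilon=(t^\varepsilon)^\sharp$. Cohomology of a log space is Kummer étale unless another site is shown.

### Log structures

From [DLLZ] we take only the definitions and the foundations presupposed by the statement: fs fibre products exist, and $X_{\text{két}}$ is a site, functorial in $X$, with a sheaf $\mathcal O^+$.

For an fs monoid $P$, put $E_P=\operatorname{Spa}(k\langle P\rangle,k^+\langle P\rangle)$. It is open in the analytification $\mathbb A_P$ of $\operatorname{Spec}k[P]$. We write $x^a$ for monomials. A log map to $E_P$ is a homomorphism $P\to\mathcal M$ whose image in $\mathcal O$ lies in $\mathcal O^+$. It is a chart if the map is strict.

An fs monoid is the direct sum of its unit group and a sharp fs monoid. Hence, near a geometric point $\bar y$, an fs log space has a chart by the sharp monoid $\overline{\mathcal M}_{\bar y}$. To get one, localize any chart at the elements invertible at $y$ and split off the units. The remaining nonzero elements vanish at $y$, so they map to $\mathcal O^+$ nearby.

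### Perfectoid spaces

Call a map of affinoids *standard étale* if it is a finite composite of rational embeddings and finite étale maps. Étale maps are locally standard étale [Hu, Lemma 2.2.8].

**(P1)** If $(S,S^+)$ is perfectoid over $k$ and $q$ is a power of $p$, then $f\mapsto(f^{1/q})^\sharp$ induces $S^{\flat+}/t^q\cong S^+/p$. Standard étale spaces over an affinoid perfectoid are affinoid perfectoid, and tilting preserves standard étale maps. It also preserves algebraically closed fields. [Sc12, Theorems 3.7, 5.2, 6.3, 7.9]

**(P2)** On the étale site of such a $\operatorname{Spa}(S,S^+)$, the sheaf $\mathcal O^+$ has global sections $S^+$ and almost zero higher cohomology. [Sc12, Proposition 7.13]

**(P3)** Let $(Y_m)$ be a cofiltered system of affinoids of finite type over $k$ or $K$, and let $Y_\infty$ be an affinoid perfectoid over it. Write $Y_\infty\sim\varprojlim Y_m$ if $|Y_\infty|=\varprojlim|Y_m|$ and $\varinjlim\mathcal O(Y_m)$ has dense image in $\mathcal O(Y_\infty)$. This relation is preserved by standard étale base change. When it holds, standard étale $Y_\infty$-spaces and their morphisms descend to finite level, and the étale topos of $Y_\infty$ is the limit of those of the $Y_m$. [Sc12, Lemma 7.5, Proposition 7.16, Theorem 7.17]

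### Étale cohomology

**(H)** The stalk of $\mathcal O^+/p$ at a geometric point is $\kappa^+/p$, where $\kappa$ is the completed algebraic closure of the residue field. Direct image under a finite map is exact. On a quasi-compact quasi-separated (qcqs) rigid space of dimension $n$ over $k$, torsion étale sheaves have no cohomology above degree $2n$. [Hu, 2.5.13, 2.6.3, 2.8.3]

### Berkovich spaces

We identify Hausdorff strictly $k$-analytic spaces with taut adic spaces $Y$ locally of finite type over $(k,k^\circ)$ [Hu, §8.3]. The Berkovich space is denoted by $[Y]$. Its open sets correspond to the open sets of $Y$ stable under specialization.

**(B1)** If $Y$ is proper, then $[Y]$ is compact Hausdorff and $Y$ is boundaryless [Hu, Remark 1.3.18; Te, §4]. In a boundaryless space, each $y\in[Y]$ has a basis of affinoid neighbourhoods $V$. Each such $V$ admits a surjection $k\langle T_1,\dots,T_r\rangle\to\mathcal O(V)$ with all $|T_j(y)|<1$ [Be90, §2.5].

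**(B2)** If $Y$ is boundaryless and étale over an affinoid $E$, then each $y\in[Y]$ has a basis of affinoid neighbourhoods finite étale over rational subsets of $E$. [Be93, §3.1; Hu, §8.3]

**(B3)** Let $\mathcal G$ be an abelian étale sheaf that is *overconvergent*, meaning that its specialization maps on stalks are bijective. Given finitely many germs at a geometric point over $y\in[Y]$, there are an open neighbourhood $U\subset[Y]$ of $y$ and a finite étale Galois cover $Z\to U$, with a single point above $y$, over which the germs extend to sections. [Hu, §8.2 and Theorem 8.3.5; Be93, Theorem 3.4.1]

### Algebra

**Lang's theorem** [SGA7, XXII.1]. If $\varphi$ is a bijective Frobenius-semilinear endomorphism of a finite-dimensional $K$-vector space $N$, then $\varphi-1$ is surjective and $N^{\varphi=1}\otimes_{\mathbb F_p}K=N$.

For brevity, call a $k^+$-module $M$ *small* if it is almost finitely generated. This means that each $p^\varepsilon M$ lies in a finitely generated submodule of $M$. If every $p^\varepsilon M$ is small, so is $M$. A small $k^\circ$-module is small over $k^+$, since $p^\varepsilon k^\circ\subset k^+$.

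**Lemma 1.** *Small modules are closed under submodules, quotients and extensions.*

*Proof.* Quotients and extensions are immediate. If $I\subset k^+$ is a nonzero ideal, choose $a\in I$ with $|a|>|p^\varepsilon|\sup_{b\in I}|b|$. Then $p^\varepsilon I\subset ak^+$, so $I$ is small. By extensions and quotients, all submodules of finitely generated modules are small. Thus, if $N$ is a submodule of a small module, every $p^\varepsilon N$ is small, and so is $N$. ∎

## 3. Kummer towers

A *toric chart* is a strict étale map to $E_P$, with $P$ sharp and fs. A strict étale map from a quasi-compact space to $\mathbb A_P$ gives a toric chart after rescaling $x^a$ by $p^{\ell(a)}$, for a sufficiently positive homomorphism $\ell:P\to\mathbb N$.

**Lemma 2.** *A log smooth fs space over $(k,k^+)$ has toric charts étale locally.*

*Proof.* By definition, it is étale locally strict étale over the analytification of $\operatorname{Spec}(k\otimes_{k[Q_0]}k[Q])$, where $Q_0\to Q$ is a map of fs monoids and $Q_0$ maps to $k^\times$. Localizing both monoids at $Q_0$, we may assume that $Q_0$ is a group. Write $Q=P_0\oplus Q^\times$ with $P_0$ sharp.

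The scheme is then the product of $\operatorname{Spec}k[P_0]$ with a fibre of the homomorphism $\operatorname{Spec}k[Q^\times]\to\operatorname{Spec}k[Q_0]$. This fibre has trivial log structure. Since $k$ is algebraically closed of characteristic zero, it is a finite disjoint union of tori $\mathbb G_m^n\subset\mathbb A^n$. Take $P=P_0\oplus\mathbb N^n$. ∎

Now let $V$ be any qcqs fs log space of finite type with a chart $V\to E_P$, where $P$ is sharp and $P^{\rm gp}=\mathbb Z^d$. Put
$$P_m=\tfrac1mP,\qquad V_m=V\times_{E_P}E_{P_m},\qquad \Gamma=\operatorname{Hom}(\mathbb Q^d/\mathbb Z^d,k^\times)\cong\widehat{\mathbb Z}^d .$$
The integers $m$ are ordered by divisibility. Each $V_m\to V$ is a finite Kummer étale cover.

**Lemma 3.** *The cover $V_m\to V$ is Galois with group $\Gamma/m\Gamma$. If $Y\to V$ is Kummer étale and $Y$ is quasi-compact, then $Y\times_VV_m\to V_m$ is strict étale for sufficiently divisible $m$.*

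*Proof.* Let $Q\subset Q'$ be a Kummer map of fs monoids and $Z\to E_Q$ a map of fs log spaces. By saturation, $Z'=Z\times_{E_Q}E_{Q'}$ represents the extensions of $Q^{\rm gp}\to\mathcal M^{\rm gp}$ to $Q'^{\rm gp}$. The torsion of $\mathcal M^{\rm gp}$ is the constant sheaf of roots of unity of $k$. So, with $G=\operatorname{Hom}(Q'^{\rm gp}/Q^{\rm gp},k^\times)$, we have $Z'\times_ZZ'=G\times Z'$. Moreover, $Z'\cong G\times Z$ whenever an extension exists on $Z$. Taking $Q=P$ and $Q'=P_m$ gives the first assertion.

By definition, $Y$ is étale locally strict étale over spaces $Z'$ of this form, with $Z$ étale over $V$. Finitely many suffice. Let $m$ kill their groups $Q'^{\rm gp}/Q^{\rm gp}$. A section of $\mathcal M_V^{\rm gp}$ is locally a unit times an element of $P^{\rm gp}$, so it becomes an $m$-th power étale locally on $V_m$. Decomposing $Q'^{\rm gp}/Q^{\rm gp}$ into cyclic groups, we see that the extensions exist étale locally on $Z\times_VV_m$. Hence each $Z'\times_VV_m$ is strict étale over $V_m$, and so is $Y\times_VV_m$. ∎

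Topologically, $V$ is the quotient of $V_m$ by its Galois group. So Lemma 3 shows that Kummer étale maps are open, and coverings of quasi-compact objects have finite subcoverings.

Apply Lemma 3 at every level of the tower. The sites of qcqs objects in $V_{m,\text{két}}$ and in $V_{m,\text{ét}}$ then have the same direct limit. Let $\widetilde V$ be its topos. By continuity of cohomology [SGA4, VI.8.7], every abelian sheaf $\mathcal G$ on $V_{\text{két}}$ satisfies
$$H^b(\widetilde V,\mathcal G)=\varinjlim_m H^b(V_{m,\text{két}},\mathcal G)=\varinjlim_m H^b(V_{m,\text{ét}},\mathcal G).$$
The limit of the Cartan–Leray spectral sequences is
$$H^a\bigl(\Gamma,H^b(\widetilde V,\mathcal G)\bigr)\Longrightarrow H^{a+b}(V,\mathcal G).\tag{3.1}$$

Call $V$ *standard* if it is affinoid and $V\to E_P$ is standard étale. The monoid $P_\infty=\bigcup_m P_m$ is uniquely $p$-divisible, and $k^\circ[P_\infty]/p=K^\circ[P_\infty]/t$. So $k\langle P_\infty\rangle$ is perfectoid with tilt $K\langle P_\infty\rangle$. For standard $V$, pulling back to this algebra gives an affinoid perfectoid
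$$V_\infty=\operatorname{Spa}(S,S^+)\sim\varprojlim V_m .$$
By density of the finite levels, $S^\circ/p$ is a discrete $\Gamma$-module.

**Lemma 4.** *Let $X$ and $\mathcal F$ be as in the theorem.*

*(a) For every standard $V$, there is a natural almost isomorphism between $H^i(V,\mathcal O^+/p)$ and $H^i(\Gamma,S^\circ/p)$.*

*(b) Exactness of abelian sheaves on $X_{\text{két}}$ can be checked at a family of points where the stalk of $\mathcal O^+/p$ has the form $\kappa^+/p$, with $\kappa$ complete and algebraically closed.*

*(c) The map $H^i(X,\mathcal F)\to H^i(X_0,\mathbb L\otimes\mathcal O^+/p)$ is an almost isomorphism.*

*Proof.* For standard $V$, (P3) identifies $\widetilde V$ with the étale topos of $V_\infty$. By the description of stalks in (H), $\mathcal O^+/p$ pulls back to $\mathcal O^+/p$. Now (a) follows from (3.1), (P2) and the almost equality of $S^+$ and $S^\circ$.

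A section on a qcqs object that vanishes on $\widetilde V$ vanishes after pullback to some cover $V_m$, so it is zero. Thus the geometric points of the spaces $V_\infty$, for standard $V$ covering $X$, give (b).

By Lemmas 2 and 3, every object of $X_{\text{két}}$ is covered by standard objects $V$ on which $\mathbb L$ is constant. Replacing $k^+$ by $k^\circ$ changes neither $S$ nor $\Gamma$. By (a), the analogue of (c) therefore holds on every such $V$. The Leray spectral sequence for $X_0\to X$ gives (c). ∎

## 4. The local computation

In §§4 and 5 we assume $k^+=k^\circ$.

Let $V$ be standard. Fix an isomorphism $\zeta:\mathbb Q/\mathbb Z\to\mu_\infty(k)$. It gives generators $\gamma_1,\dots,\gamma_d$ of $\Gamma$ with $\gamma_jx^a=\zeta(a_j)x^a$.

For a $\Gamma$-module $N$, let $(\operatorname{Kos}(N),\partial)$ be the Koszul complex of the operators $\gamma_j-1$. Its terms are finite sums of copies of $N$, and it computes $H^*(\Gamma,N)$ when $N$ is discrete and torsion. If some $\gamma_j-1$ is invertible, its inverse composed with contraction in the $j$-th direction is a contracting homotopy.

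**Proposition 5.** *For every $\varepsilon$ there is a finitely generated $k^\circ$-subalgebra $\Lambda\subset S^\circ/p$ such that each class in $p^\varepsilon H^i(\Gamma,S^\circ/p)$ is represented by a Koszul cocycle with entries in $\Lambda$.*

*Proof.* On the tilt, $\gamma_jx^a=\omega(a_j)x^a$, where $\omega(r)=(\zeta(r/p^s))_{s\ge0}\in K$. If $r\notin\mathbb Z[1/p]$, then $|\omega(r)-1|=1$. If $r$ has denominator $p^s>1$, then $|\omega(r)-1|=|t|^{1/(p^{s-1}(p-1))}$. Hence
$$|\omega(r)-1|\ge|t|\qquad\text{for all }r\in\mathbb Q\smallsetminus\mathbb Z.\tag{4.1}$$

*Step 1: descend the tilt.* By (P1), $V_\infty^\flat$ is standard étale over $\operatorname{Spa}K\langle P_\infty\rangle$. By (P3), it descends to a finite level, together with the finitely many automorphisms $\gamma_j^{\pm1}$. So there are an integer $m$ and an affinoid algebra $B$ over $A=K\langle P_m\rangle$, stable under the $\gamma_j^{\pm1}$, such that
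$$S^\flat=B\,\widehat\otimes_A\,K\langle P_\infty\rangle=\widehat{\bigoplus_c}\,B_c,\qquad B_c=B\,\widehat\otimes_A\,A_c .$$
Here $c$ runs over the cosets of $\frac1m\mathbb Z^d$ in $\mathbb Q^d$, and $A_c$ is the closed span of the $x^a$ with $a\in c\cap P_\infty$. The summand for the trivial coset is $B$.

Give $B$ the spectral norm of $S^\flat$, and give $A_c$ the Gauss norm. We use the resulting tensor product norm on $S^\flat$. It defines the topology of $S^\flat$, the displayed sum is orthogonal, and each $\gamma_j$ acts isometrically on each $B_c$.

*Step 2: discard all but finitely many summands.* The group $\Gamma$ acts continuously on $S^{\flat\circ}=\varprojlim S^\circ/p$. If $u_1,\dots,u_r$ are affinoid generators of $B$, the open mapping theorem gives a constant $C$ such that the operator norm of $\gamma-1$ on $B$ is at most $C\max_l\|\gamma u_l-u_l\|$. Therefore some multiple $n$ of $m$ satisfies
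$$\|\gamma_j^n-1\|_B\le|t|^2\ \text{ for all }j,\qquad |\omega(n/m)-1|\le|t|^2 .$$

Suppose $c\not\subset\frac1n\mathbb Z^d$. Choose $a\in c$ and $j$ with $na_j\notin\mathbb Z$. Put $\sigma=\gamma_j^n$ and $\lambda=\omega(na_j)$. On $A_c$, the operator $\sigma-\lambda$ has norm at most $|t|^2$. The same holds on $B_c$, because
$$(\sigma-\lambda)(b\otimes f)=(\sigma b-b)\otimes\sigma f+b\otimes(\sigma f-\lambda f).$$
But $|\lambda-1|\ge|t|$ by (4.1). A geometric series therefore inverts
$$\sigma-1=(\lambda-1)+(\sigma-\lambda)$$
on $B_c$, with inverse of norm at most $|t|^{-1}$. Since $\sigma-1=(\gamma_j-1)(1+\gamma_j+\dots+\gamma_j^{n-1})$, the operator $\gamma_j-1$ is invertible with the same bound.

So $\operatorname{Kos}(B_c)$ has a contracting homotopy of norm at most $|t|^{-1}$. The remaining summands add up to the affinoid algebra $B'=B\,\widehat\otimes_AK\langle P_n\rangle$. Let $e:S^\flat\to B'$ be the projection. Summing the homotopies gives a bounded operator $h$ on $\operatorname{Kos}(S^\flat)$ with
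$$1-e=\partial h+h\partial .\tag{4.2}$$

*Step 3: apply Frobenius.* Choose a surjection $K\langle T_1,\dots,T_s\rangle\to B'$, and let $R\subset S^{\flat\circ}$ be the image of $K^\circ\langle T_1,\dots,T_s\rangle$. It is open in $B'$. Since $S^{\flat\circ}$ is open and bounded, there is an integer $N$ such that $t^Nh$ preserves $\operatorname{Kos}(S^{\flat\circ})$ and $t^Ne(S^{\flat\circ})\subset R$.

Multiply (4.2) by $t^N$ and reduce modulo $t^q$, where $q$ is any power of $p$. For every cocycle $z$ of $\operatorname{Kos}(S^{\flat\circ}/t^q)$, the cocycle $t^Nz$ is then cohomologous to one with entries in the image of $R$. That image is a finitely generated $K^\circ/t^q$-algebra.

The equivariant isomorphism $S^{\flat\circ}/t^q\cong S^\circ/p$ sends $K^\circ/t^q$ onto $k^\circ/p$, and $t^N$ to $p^{N/q}$. As $N$ is independent of $q$, we may take $N/q\le\varepsilon$. ∎

**Corollary 6.** *Let $V'\subset V$ be a rational subset. Suppose there is a surjection $k\langle T_1,\dots,T_r\rangle\to\mathcal O(V)$ such that each $T_j$ is topologically nilpotent on $V'$. Then $H^i(V,\mathcal O^+/p)\to H^i(V',\mathcal O^+/p)$ has small image.*

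*Proof.* Let $S'$ be the perfectoid algebra of $V'$. Each $\mathcal O(V_m)$ is finite over $k\langle T\rangle$, so $\mathcal O(V_m)^\circ$ is integral over $k^\circ\langle T\rangle$ [BGR, 6.3.5]. The $T_j$ are nilpotent in $S'^\circ/p$. Hence the image of $\mathcal O(V_m)^\circ$ in $S'^\circ/p$ is integral over $k^\circ$.

The images of the rings $\mathcal O(V_m)^\circ$ exhaust $S^\circ/p$, by density and the surjectivity of $V_\infty\to V_m$. So the algebra $\Lambda$ of Proposition 5 maps onto a finite $k^\circ$-module $\Lambda'\subset S'^\circ/p$. By Lemma 1, the cocycles with entries in $\Lambda'$ form a small module.

Let $I$ be the image of $H^i(\Gamma,S^\circ/p)\to H^i(\Gamma,S'^\circ/p)$. Then $p^\varepsilon I$ is a subquotient of that module. As $\varepsilon$ is arbitrary, $I$ is small. Apply Lemma 4(a). ∎

## 5. From local to global

In this section, neighbourhoods are taken in the Berkovich topology unless they are called étale.

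Let $Y$ be a boundaryless fs log space with an $\mathbb F_p$-local system $\mathbb L$. Spaces over $Y$ carry the pullback of $\mathbb L$. Let $h^i(U)$ denote $H^i(U,\mathbb L\otimes\mathcal O^+/p)$, viewed in the quotient of the category of $k^\circ$-modules by the small modules. This category is abelian by Lemma 1. A map of modules becomes zero there exactly when its image is small.

Say that $Y$ is *small at* $y\in[Y]$ if, for every $i$ and every open neighbourhood $U$ of $y$, the map $h^i(U)\to h^i(U')$ is zero for some smaller open neighbourhood $U'$.

**Lemma 7.** *Let $f:Z\to Y$ be a map of boundaryless fs log spaces. Then $Y$ is small at $y$ in each of the following cases.*

*(a) The map $f$ is a finite Galois Kummer étale cover, and $Z$ is small at all points above $y$.*

*(b) The map $f$ has a section $s$, and $Z$ is small at $s(y)$.*

*Proof.* (a) Call a direct system *essentially zero* if each term maps to zero in a later term. Such systems are closed under subquotients and extensions. As $U$ runs over the open neighbourhoods of $y$, the sets $f^{-1}U$ are cofinal among neighbourhoods of the finite fibre. So $(h^b(f^{-1}U))_U$ is essentially zero. Its cohomology under the finite Galois group is, in each degree, a subquotient of a finite power of it. The Cartan–Leray spectral sequence shows that $(h^i(U))_U$ is essentially zero.

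(b) If $h^i(f^{-1}U)\to h^i(N)$ is zero for a neighbourhood $N$ of $s(y)$, then so is $h^i(U)\to h^i(s^{-1}N)$, which factors through it. ∎

**Proposition 8.** *If $Y$ is boundaryless and log smooth, it is small at every point $y\in[Y]$.*

*Proof.* *Case 1: $Y$ has a toric chart and $\mathbb L$ is constant.* By (B2), $y$ has a basis of standard neighbourhoods $V$. Choose generators $T_j$ of $\mathcal O(V)$ as in (B1), and choose $\rho\in|k^\times|$ with $\max_j|T_j(y)|<\rho<1$. Apply Corollary 6 to the neighbourhood $V'=\{|T_j|\le\rho\text{ for all }j\}$.

*Case 2: $Y$ has a toric chart.* Apply Lemma 3 to a cover trivializing $\mathbb L$ over an affinoid neighbourhood of $y$. After shrinking $Y$, the pullback of $\mathbb L$ to some $Y_m$ is an étale local system. By (B3), near each point of $[Y_m]$ it becomes constant on a finite étale Galois cover. That cover has a toric chart with monoid $P_m$. Apply Case 1, and then Lemma 7(a) twice.

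*Case 3: the general case.* Lemma 2 gives a toric chart $\theta:P\to\mathcal M$ on an étale neighbourhood of a geometric point $\bar y$. The image of this étale neighbourhood need not be a Berkovich neighbourhood, so we first spread out the chart up to units.

The sheaves $\overline{\mathcal M}$ and $\overline{\mathcal M}^{\rm gp}$ are overconvergent, because their stalks depend only on which elements of a chart vanish. By (B3), the map $P^{\rm gp}\to\overline{\mathcal M}^{\rm gp}_{\bar y}$ extends over a finite étale Galois cover $Z\to U$ with a single point $z$ above $y$. The lifts to $\mathcal M^{\rm gp}$ of the image of a basis vector form a $\mathbb G_m$-torsor. On an affinoid neighbourhood of $z$, this torsor is Zariski locally trivial. After shrinking $U$, we thus obtain a lift
$$\theta':P^{\rm gp}\to\mathcal M^{\rm gp}(Z).$$

Consider the points of the adic space $Z$ at whose stalks $\theta'$ maps $P$ into $\mathcal M$ and induces the log structure. This set contains $z$. It is stable under specialization, since the condition can be read off from $\overline{\mathcal M}$. It is also open: both log structures have finitely presented charts, so a map between their stalks and its inverse spread out. After shrinking $U$ again, $\theta'$ therefore defines a strict map $Z\to\mathbb A_P$.

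Let $\mathbb T\subset\mathbb A_P$ be the torus, with trivial log structure, and consider the strict map
$$\psi:Z\times\mathbb T\to\mathbb A_P,\qquad (v,\tau)\mapsto\tau\cdot\theta'(v).$$
On an étale neighbourhood of $\bar y$ we have $\theta'=w\theta$ for a $\mathbb T$-valued function $w$. After the change of variable $\tau\mapsto\tau w$, the map $\psi$ is the étale map $\theta\times1$ followed by the smooth action map $\mathbb A_P\times\mathbb T\to\mathbb A_P$. So $\psi$ is smooth at $(z,1)$.

On an affinoid neighbourhood of $(z,1)$, choose functions $g_1,\dots,g_n$ whose differentials form a basis of the fibre of $\Omega_\psi$ at that point. Adding constants, we may assume that they do not vanish there. By the Jacobian criterion, the map $(\psi,g)$ to $\mathbb A_P\times\mathbb G_m^n\subset\mathbb A_{P\oplus\mathbb N^n}$ is strict étale on a Zariski open subset containing $(z,1)$.

Thus $(z,1)$ has a Berkovich open neighbourhood with a toric chart. By Case 2, $Z\times\mathbb T$ is small at $(z,1)$. Lemma 7(b) shows that $Z$ is small at $z$, and Lemma 7(a) that $Y$ is small at $y$. ∎

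**Proof of part (1) of the theorem.** By Lemma 4(c), we may assume $k^+=k^\circ$. Then $[X]$ is compact Hausdorff, and $X$ is small at every point by (B1) and Proposition 8. We prove the following by induction on $i$.

> If $Q\subset U\subset[X]$, with $Q$ compact and $U$ open, then $h^i(U)\to h^i(U')$ is zero for some open $U'$ with $Q\subset U'\subset U$.

Taking $Q=U=[X]$ gives $h^i(X)=0$, which is (1).

The statement is trivial for $i<0$. Assume it for $i-1$, and fix $U$. Every point of $U$ has a compact neighbourhood $Q$ for which the statement holds. So it suffices to pass from two compact sets $Q_1,Q_2$ to their union. Let $U_1,U_2$ be open sets that work for $Q_1,Q_2$.

By induction, there is an open $N$ with $Q_1\cap Q_2\subset N\subset U_1\cap U_2$ such that $h^{i-1}(U_1\cap U_2)\to h^{i-1}(N)$ is zero. Choose disjoint open sets $O_j\supset Q_j\smallsetminus N$, and put $U_j'=N\cup(O_j\cap U_j)$. Then $Q_j\subset U_j'\subset U_j$ and $U_1'\cap U_2'=N$.

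By Mayer–Vietoris, the image of $h^i(U)$ in $h^i(U_1\cup U_2)$ lies in the image of $h^{i-1}(U_1\cap U_2)$. By naturality, the map from the latter to $h^i(U_1'\cup U_2')$ factors through the zero map to $h^{i-1}(N)$. So $U'=U_1'\cup U_2'$ works for $Q_1\cup Q_2$. ∎

## 6. Frobenius and the comparison

We prove part (2), for arbitrary $k^+$.

### A complete complex

For a power $q$ of $p$, let $\mathcal R_q$ be the sheaf $\mathcal O^+/p$, made into a $K^+$-algebra by $a\mapsto(a^{1/q})^\sharp$. Frobenius gives $K^+$-linear maps $\mathcal R_{pq}\to\mathcal R_q$. At the points of Lemma 4(b), these are the projections $\kappa^{\flat+}/t^{pq}\to\kappa^{\flat+}/t^q$. We may therefore define
$$\mathcal F_n=\mathbb L\otimes\mathcal R_q/t^n\qquad\text{for any }q\ge n .$$
Then $\mathcal F_1=\mathcal F$, and Frobenius gives semilinear isomorphisms $\varphi:\mathcal F_n\to\mathcal F_{pn}$. For integers $n>a\ge1$, there are exact sequences
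$$0\to\mathcal F_n\xrightarrow{\ t^a\ }\mathcal F_{n+a}\to\mathcal F_a\to0,\tag{6.1}$$
$$0\to\mathbb L\xrightarrow{\ t^a\ }\mathcal F_n\xrightarrow{\ \varphi-t^{(p-1)a}\ }\mathcal F_{n+(p-1)a}\to0.\tag{6.2}$$
Both are checked on stalks. For (6.2), use that $\kappa^{\flat+}$ is a valuation ring with algebraically closed fraction field, together with the factorization
$$u^p-t^{(p-1)a}u=\prod_{c\in\mathbb F_p}(u-ct^a).$$

Let $G^\bullet(\mathcal G)$ be the global sections of the Godement resolution of $\mathcal G$ for these points. This complex computes $H^*(X,\mathcal G)$, and each $G^i$ is an exact functor. Put
$$D^\bullet=\varprojlim_nG^\bullet(\mathcal F_n).$$
The transition maps are surjective, and $\varphi$ is bijective on $D^\bullet$. Taking the limit over $n$ in (6.1) shows that each $D^i$ is $t$-torsion-free and $t$-adically complete, and that $D^\bullet/t=G^\bullet(\mathcal F)$.

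Taking the limit in (6.2) and rescaling shows that $\varphi-1:t^{-a}D^\bullet\to t^{-pa}D^\bullet$ is surjective with kernel $G^\bullet(\mathbb L)$. The union over $a$ gives an exact sequence
$$0\to G^\bullet(\mathbb L)\to D^\bullet[1/t]\xrightarrow{\ \varphi-1\ }D^\bullet[1/t]\to0.\tag{6.3}$$

### Its cohomology

Put $M=H^i(D^\bullet)$ and $s=t^{1/p}$. The module $M/tM$ embeds in $H^i(X,\mathcal F)$, so it is small by part (1). Hence there are cocycles $z_1,\dots,z_r$ such that every cocycle $z\in D^i$ satisfies
$$sz=\sum_jc_jz_j+\partial y+(t/s)\,sz'$$
for some $c_j\in K^+$, $y\in D^{i-1}$ and cocycle $z'$. Apply this to $z'$ and iterate. The resulting series converge in $K^+$ and $D^{i-1}$. So $sM$ lies in the submodule generated by the classes of the $z_j$.

In particular, $M[1/t]$ is finite-dimensional over $K$. This holds in every degree. Lang's theorem and (6.3) now show that $H^i(X,\mathbb L)=M[1/t]^{\varphi=1}$ is finite, and that
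$$\iota:H^i(X,\mathbb L)\otimes_{\mathbb F_p}K^+\to M$$
becomes an isomorphism after inverting $t$.

Thus $\iota$ is injective, and its cokernel $Q$ is torsion. Since $sQ$ lies in a finitely generated submodule of $Q$, some $t^N$ kills $Q$. But $\varphi$ is bijective on the source and target of $\iota$, hence on $Q$. So $t^{N/p^n}$ kills $Q$ for every $n$, and $\iota$ is an almost isomorphism.

Therefore $G^\bullet(\mathbb L)\otimes K^+\to D^\bullet$ is an almost quasi-isomorphism of complexes with $t$-torsion-free terms. It remains one modulo $t$. Since $K^+/t=k^+/p$, the resulting map on cohomology is the canonical map in (2). ∎

## 7. Vanishing

We prove part (3). By part (2) and Lemma 4(c), it suffices to show that $H^i(X,\mathbb L)=0$ for $i>2d$ when $k^+=k^\circ$ and $d=\dim X$.

Let $\nu:X_{\text{két}}\to X_{\text{ét}}$ be the projection, and let $X^{(b)}$ be the locus where $\overline{\mathcal M}^{\rm gp}$ has rank at least $b$. In a toric chart, this locus is the preimage of the union of the torus orbits of codimension at least $b$. So it is a closed analytic subset of dimension at most $d-b$, and it is empty for $b>d$.

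Let $\bar y$ be a geometric point where the rank is $r$. Use a chart by $\overline{\mathcal M}_{\bar y}$, so that $\Gamma\cong\widehat{\mathbb Z}^r$. Take the direct limit of (3.1) over the affinoid étale neighbourhoods $V$ of $\bar y$. Since the maps $V_m\to V$ are finite, all rows except the bottom one vanish in the limit, by (H). Hence $(R^b\nu_*\mathbb L)_{\bar y}$ is the degree $b$ cohomology of a torsion $\widehat{\mathbb Z}^r$-module, and it vanishes for $b>r$.

So $R^b\nu_*\mathbb L$ is supported on $X^{(b)}$. By (H),
$$H^a(X_{\text{ét}},R^b\nu_*\mathbb L)=0\qquad\text{for }a>2(d-b).$$
The Leray spectral sequence gives $H^i(X,\mathbb L)=0$ for $i>2d$. This completes the proof of the theorem. ∎
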